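# The word metric and distortion of Houghton's groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\ge3$ we determine word length in the Houghton group $\mathcal H_n$ up to a multiplicative constant. We also give an estimate, computable in polynomial time, that reduces the gap $\log P$ in the bounds of Burillo, Cleary, Martino and Röver to $\log\log P$. We then answer their two distortion questions, for all embeddings. For $n,m\ge3$, every copy of $\mathcal H_n$ in $\mathcal H_m$ is undistorted, and every copy of $\mathcal H_n$ in Thompson's group $V$ has distortion exactly $r\log r$.

## 1. Introduction

Actions are on the right and $\log=\log_2$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the groups, generating sets and embeddings involved.

Let $R_n=\{0,\dots,n-1\}\times\{1,2,\dots\}$, a union of $n$ rays, ordered lexicographically. The group $\mathcal H_n$ consists of the permutations $\sigma$ of $R_n$ for which there are integers $\tau_i(\sigma)$ with $(i,k)\sigma=(i,k+\tau_i(\sigma))$ for all large $k$. Let $p_i(\sigma)$ be the largest $k$ for which this equation fails, or $0$ if it never fails. Put
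$$X_\sigma=\{(i,k):k\le p_i(\sigma)\},\qquad P=P(\sigma)=|X_\sigma|.$$

**Throughout, $n\ge3$.** The generator $g_{ij}$ sends $(i,1)$ to $(j,1)$, shifts the rest of ray $i$ inwards, and shifts ray $j$ outwards. We write $|\sigma|_n$ for word length in the $g_{ij}$.

### Previous results

Burillo, Cleary, Martino and Röver [BCMR] proved, for $P\ge2$, that
$$P\le|\sigma|_n\le 7P\log P. \tag{1}$$
They showed that $\mathcal H_2$ is at least quadratically distorted in $\mathcal H_m$ for $m\ge3$. They asked whether $\mathcal H_n$ is distorted in $\mathcal H_m$ for $3\le n<m$, and whether it is distorted in $V$ under Röver's embeddings [Rö]. To my knowledge, (1) is the best previous general estimate, and both questions have remained open.

For $V$, Birget's upper bound on word length [Bi] was recently refined by Burillo and Felipe [BF], using the number of clusters of a permutation. It was refined further by Bishop, Bodart, Issini and Perego [BBIP], using the longest decreasing subsequence. Monomorphisms $\mathcal H_n\to\mathcal H_n$ were studied in [LL]. For the related problem of sorting with networks of stacks, see [FP] for worst-case bounds and [KL] for minimising the number of non-compulsory moves.

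### New results

A *pattern* $\pi=(A,B)$ is a pair of linear orders on a finite set $X$ of *tokens*. Write $N=|X|$. Subsets of $X$ carry the restricted pattern. For $\sigma\in\mathcal H_n$ and finite $Y\subset R_n$, let $\pi(\sigma,Y)$ be the pattern on $Y$ in which $A$ compares the points $x$ and $B$ compares their images $x\sigma$. Put $\pi_\sigma=\pi(\sigma,X_\sigma)$.

In a *pass*, the tokens of a list are pushed in order onto one stack and popped at arbitrary moments. The order of popping is the new list. A pattern is an *$r$-stack pattern* if $r$ passes can turn $A$ into $B$. This is Knuth's model of $r$ stacks in series [Kn]. The property is inherited by subsets. Every pattern is an $N$-stack pattern, since one pass can move any token to the end. Let $s_r(\pi)$ be the largest size of an $r$-stack subset, and define
$$\Lambda(\pi)=N+\sum_{r\ge0}\bigl(N-s_r(\pi)\bigr).$$

A pattern has *height* $0$ if it has at most one token. It has height at most $d\ge1$ if it can be partitioned into blocks of height at most $d-1$ that are intervals in both orders and occur in $B$ in the same order as in $A$, or in the opposite order. The patterns of finite height are the separable permutations. Write $\operatorname{ht}$ for height. For $N\ge2$, put $t=\lceil\log 2N\rceil$ and
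$$\Psi(\pi)=\min_{\mathcal Y}\ \sum_{Y\in\mathcal Y}|Y|\Bigl(1+\operatorname{ht}(Y)+\log_t\frac{N}{|Y|}\Bigr), \tag{2}$$
where $\mathcal Y$ ranges over partitions of $X$ into sets of finite height. Clearly $\Psi\ge N$, and the partition into singletons gives $\Psi\le N(1+\log_tN)$.

**Theorem A.** *Let $\sigma\in\mathcal H_n$ have $P\ge2$, and put $t=\lceil\log 2P\rceil$.*

1. $\dfrac1{7n}\Lambda(\pi_\sigma)\le|\sigma|_n\le13\,\Lambda(\pi_\sigma)$.
2. $\dfrac1{35n}\Psi(\pi_\sigma)\le|\sigma|_n\le10\,\Psi(\pi_\sigma)\log t$.
3. *Given $\sigma|_{X_\sigma}$, one can compute in time polynomial in $P$ a number between $\Psi(\pi_\sigma)$ and $3\Psi(\pi_\sigma)$, and a word for $\sigma$ of length $O(|\sigma|_n\log t)$.*
4. *Both bounds in part 2 are attained up to constants. There are two sequences of elements with $P\to\infty$ and $\Psi\asymp P\log P/\log\log P$. One has word length $\asymp P\log P/\log\log P$, and the other has word length $\asymp P\log P$.*

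Up to constants, both inequalities in part 2 are at least as strong as those in (1), for every element. I do not know whether $\Lambda$ can be approximated within a constant factor in polynomial time.

**Theorem B.** *For $n,m\ge3$, every injective homomorphism $\psi:\mathcal H_n\to\mathcal H_m$ satisfies $|\psi(\sigma)|_m\asymp|\sigma|_n$. For the standard inclusion with $n<m$, one has $|\sigma|_m\le|\sigma|_n\le91m\,|\sigma|_m$.*

**Theorem C.** *For $n\ge3$, every injective homomorphism $\varphi:\mathcal H_n\to V$ satisfies*
$$\max\{|\sigma|_n:\ |\varphi(\sigma)|_V\le r\}\asymp r\log r\qquad(r\to\infty).$$

## 2. Word length up to a constant

Regard each ray as a stack with top $(i,1)$, and place a token at every point. Then $g_{ij}$ is the *move* that takes the top token of stack $i$ to stack $j$. A word represents $\sigma$ exactly when it carries the token at $x$ to $x\sigma$ for every $x$.

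Now consider $n$ finite stacks. Let $\ell_n(\pi)=\ell_n(A,B)$ be the least number of moves that turn the list $A$, read downwards on one stack, into the list $B$ on the same stack. The other stacks begin and end empty. This is a metric on the orders of $X$, and $\ell_n\le\ell_3$.

We use two observations repeatedly. A sequence of moves can be run on top of other tokens without disturbing them. It also remains legal if we delete some tokens together with their moves.

**Lemma 2.1.** *Let $\pi$ be a pattern on $X=\bigsqcup Y_i$.*

(a) *If $\pi$ is an $r$-stack pattern, then $\ell_3(\pi)\le3rN$.*

(b) $\ell_n(\pi)\ge\sum_i\ell_n(\pi|Y_i)$.

(c) *If the integers $c_i\ge0$ satisfy $\sum2^{-c_i}\le1$, then*
$$\ell_3(\pi)\le\sum_i\bigl(\ell_3(\pi|Y_i)+6c_i|Y_i|\bigr).$$

*Proof.* (a) Perform a pass with stack $0$ as input, stack $1$ as the working stack and stack $2$ as output. Then return all tokens to stack $0$. This takes three moves per token.

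(b) In an optimal sequence, count the moves made by the tokens of each $Y_i$.

(c) First let $X=Y\sqcup Z$. Any list $C$ can be turned into the concatenation $C_YC_Z$ of its restrictions in $2N$ moves: deal $Y$ and $Z$ onto the other two stacks, then return $Z$ and then $Y$. This procedure is reversible. The sequence
$$A\to A_YA_Z\to B_YA_Z\to A_ZB_Y\to B_ZB_Y\to B$$
therefore gives $\ell_3(\pi)\le\ell_3(\pi|Y)+\ell_3(\pi|Z)+6N$. In general, Kraft's inequality provides a binary prefix code with word lengths $c_i$. Apply the two-part inequality at each branching vertex of its tree. ∎

**Lemma 2.2.** *For $\sigma\in\mathcal H_n$ and finite $Y\subset R_n$,*
$$P\le|\sigma|_n\le\ell_n(\pi_\sigma)+4P,\qquad \ell_n(\pi(\sigma,Y))\le|\sigma|_n+4|Y|.$$

*Proof.* If a token on stack $i$ never moves to another stack, neither does any token below it, and all these tokens are translated by $\tau_i(\sigma)$. So every token of $X_\sigma$ makes a move, and $P\le|\sigma|_n$.

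Finitely many tokens distributed over the stacks can be gathered on stack $n-1$, in lexicographic order, with at most two moves each. Indeed, for $i=n-2,\dots,0$, transfer the tokens of stack $i$ to a third stack and then to stack $n-1$.

To realise $\sigma$, gather $X_\sigma$, reorder it, and distribute it by a reversed gathering. This works because $X_\sigma\sigma$ is also a union of initial segments of rays. For the last inequality, restrict a shortest word for $\sigma$ to the tokens starting in $Y$. Precede it by a reversed gathering and follow it by a gathering. ∎

For each $r$, choose a largest $r$-stack subset $S_r$. Let $X_r$ consist of the tokens that lie in $S_r$ but in no earlier $S_j$. At most $N-s_r$ tokens lie in $\bigcup_{j>r}X_j$. Hence
$$X=\bigsqcup_{r\ge0}X_r,\qquad X_r\text{ is an $r$-stack subset},\qquad\sum_r(r+1)|X_r|\le\Lambda(\pi). \tag{3}$$

**Proposition 2.3.** *Every pattern satisfies*
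$$\ell_3(\pi)\le9\Lambda(\pi),\qquad \Lambda(\pi)\le(n+2)N+n\,\ell_n(\pi).$$

*Proof.* For the first inequality, apply Lemma 2.1(a) and (c) to (3), with $c_r=r+1$.

For the second, take an optimal sequence of moves starting and ending on stack $0$. Let $m(x)$ be the number of moves made by $x$. We claim that for each $q\ge0$ the set $\{x:m(x)\le q\}$ is an $(n(q+1)+1)$-stack subset.

Delete the other tokens. Arrange $n(q+1)$ new stacks in series, indexed in lexicographic order by the pairs $(j,i)$ with $0\le j\le q$ and $0\le i<n$. Use one preliminary pass to reverse $A$, and push the result onto the new stack $(0,0)$.

We now simulate the given moves, maintaining the following invariant: the new stack $(j,i)$ holds those tokens of the old stack $i$ that have made exactly $j$ moves, in the same relative order. A token about to move from $i$ to $i'$ is then on top of its new stack $(j,i)$. Send it to the later stack $(j+1,i')$, pushing and immediately popping it on each intermediate stack. This preserves the invariant.

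At the end, remove the tokens in the order $B$. Each is on top of its new stack when its turn comes, and can pass through the remaining stacks to the output. This proves the claim.

Thus $N-s_r\le\#\{x:m(x)>q\}$ whenever $n(q+1)<r\le n(q+2)$. Bounding the terms with $r\le n$ by $N$, we get
$$\Lambda(\pi)\le(n+2)N+n\sum_{q\ge0}\#\{x:m(x)>q\}=(n+2)N+n\,\ell_n(\pi).\qquad∎$$

**Proof of Theorem A(1).** Lemma 2.2 and Proposition 2.3 give $|\sigma|_n\le9\Lambda+4P\le13\Lambda$. They also give $\ell_n(\pi_\sigma)\le5|\sigma|_n$, and so $\Lambda\le(6n+2)|\sigma|_n\le7n|\sigma|_n$. ∎

The standard inclusion $\mathcal H_n\le\mathcal H_m$ does not change $\pi_\sigma$. So the last assertion of Theorem B follows at once.

## 3. An efficiently computable estimate

A pattern of height at most $d$ is described by a rooted tree whose leaves are the tokens, all at depth $d$. Vertices with one child are allowed. We identify each vertex with the set of leaves below it, which is an interval in both orders. An internal vertex has sign $+$ or $-$ according as its children occur in the same or opposite order in $A$ and $B$.

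Such a pattern is a $d$-stack pattern. Indeed, one pass can reverse any family of disjoint intervals. In pass $j$, reverse those vertices of depth $j-1$ whose children are currently in the wrong order.

The following lemma is an approximate converse.

**Lemma 3.1.** *An $r$-stack pattern on at most $2^{t-1}$ tokens can be partitioned into at most $r!\,(2t)^r$ sets of height at most $r+1$.*

*Proof.* The case $r=0$ is clear. By induction, it suffices to prove the following. If $(A,B)$ has height at most $d$, where $d\ge1$, and one pass turns $B$ into $C$, then $(A,C)$ splits into at most $2dt$ sets of height at most $d+1$.

Number the pushes and pops of the pass chronologically by binary strings of length $t$. Colour each token by the first digit at which its push time and pop time differ. Within one of these $t$ colour classes, group the tokens by the common prefix before that digit. In each group all pushes precede all pops, and different groups occupy disjoint time intervals. After restricting to a colour class, we may therefore assume that $B$ is partitioned into intervals $J$, and that $C$ is obtained by reversing each $J$.

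Take a tree of depth $d$ for the restricted pattern $(A,B)$. For $x\in J$, let $v(x)$ be the highest non-root vertex with $x\in v(x)\subseteq J$. Its parent is either the root or an interval of $B$ meeting both $J$ and its complement. In either case the parent contains the first or the last token of $J$. Colour $x$ by the depth of $v(x)$ and by whether its parent contains the first token of $J$. This uses at most $2d$ colours.

Let $Z$ be one of these colour classes, with associated depth $e$. Each nonempty $Z\cap J$ is a union of consecutive children of a single vertex $w$ of depth $e-1$. Restrict the tree to $Z$, and insert each such $Z\cap J$ as a new vertex between $w$ and those children. Give it the sign opposite to that of $w$, and change all signs below it. The resulting tree has depth $d+1$ and describes $(A,C)$ on $Z$. ∎

**Proof of Theorem A(2).** Call the sum in (2) the *cost* of $\mathcal Y$. Lemma 2.1 with $c_Y=\lceil\log(N/|Y|)\rceil$ gives
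$$\ell_3(\pi)\le\sum_{Y\in\mathcal Y}|Y|\bigl(3\operatorname{ht}(Y)+6c_Y\bigr)\le6\operatorname{cost}(\mathcal Y)\log t. \tag{4}$$
With Lemma 2.2, this proves the upper bound.

For the lower bound, start from (3). Each $X_r$ splits into at most $t^{3r}$ sets of height at most $r+1$. For $r\le t$ this follows from Lemma 3.1, and for $r>t$ we can use singletons. Give each part $Y$ of $X_r$ the weight $q_Y=t^{-4r-1}$. Then $\sum q_Y\le\sum_rt^{-r-1}\le1$, so concavity of the logarithm gives
$$\sum_Y|Y|\log_t\frac N{|Y|}\le\sum_Y|Y|\log_t\frac1{q_Y}.$$
Hence $\Psi\le\sum_r(5r+3)|X_r|\le5\Lambda$. Now apply part 1. ∎

**Proof of Theorem A(3).** We combine the usual dynamic program for separable subsequences (compare [A+]) with the greedy method for minimum entropy set cover [CFJ].

Fix $Z\subseteq X$. A *rectangle* is a product of an $A$-interval and a $B$-interval. Let $f_d(R)$ be the largest size of a subset of $Z$ in the rectangle $R$ that has height at most $d$. Then $f_0(R)$ is $1$ or $0$ according as $R$ meets $Z$ or not, and $f_d=\max(f_d^+,f_d^-)$ for $d\ge1$. Here $f_d^+(R)$ is the maximum of $f_{d-1}(R)$ and the sums $f_d^+(R')+f_d^+(R'')$, where $R',R''$ are the two diagonal rectangles obtained by cutting both sides of $R$. The function $f_d^-$ is defined likewise with antidiagonal rectangles. There are $O(N^4)$ rectangles, and only $d\le N$ matters. So these numbers, and subsets attaining them, can be found in polynomial time.

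Start with $Z=X$. Repeatedly remove from $Z$ a nonempty subset $Y$ maximising $|Y|\,t^{-\operatorname{ht}(Y)}$. Charge each token of $Y$ the amount $1+\operatorname{ht}(Y)+\log_t(N/|Y|)$.

Let $S$ be a part of an optimal partition, and list its tokens in order of removal. When the $j$-th token from the end is removed, at least $j$ tokens of $S$ are available. The chosen $Y$ therefore satisfies $|Y|t^{-\operatorname{ht}(Y)}\ge j\,t^{-\operatorname{ht}(S)}$, so this token is charged at most $1+\operatorname{ht}(S)+\log_t(N/j)$. Sum over $j$ and $S$, using $|S|!\ge(|S|/e)^{|S|}$. The greedy partition has cost at most $\Psi+N\log_te\le3\Psi$.

The proofs of (4) and Lemma 2.2 turn this partition, in polynomial time, into a word of length $O(\Psi\log t)$. By part 2, this is $O(|\sigma|_n\log t)$. ∎

For sharpness we need one more construction. Call a single token *$(w,0)$-nested*. A pattern is *$(w,d)$-nested* if it splits into at most $w$ blocks that are $(w,d-1)$-nested and are intervals in both orders. The blocks may be permuted arbitrarily.

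**Lemma 3.2.** *A $(w,d)$-nested pattern is a $(2w+d)$-stack pattern.*

*Proof.* We prove a stronger statement by induction on $d$. If $F\subseteq\{1,\dots,r\}$ and $r-|F|\ge2w+d$, then the pattern can be realised by $r$ passes in which each pass indexed by $F$ reverses the whole list. The case $d=0$ is trivial.

For $d>0$, we keep every block contiguous between passes. Choose as many indices outside $F$ as there are blocks, so that an even number of elements of $F$ lies between any two of them. This is possible because $r-|F|\ge2w$. Assign these indices bijectively to the blocks, writing $j(Y)$ for the index of the block $Y$.

In pass $j(Y)$, push all of $Y$ and pop it only at the end. This reverses $Y$ and moves it to the end of the list. In every other pass outside $F$, pop all of $Y$ before the next block arrives. After the last chosen pass, the blocks occur in increasing order of $j(Y)$. After that, their order is changed only by the prescribed reversals. So a suitable assignment produces the required final order of blocks.

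Internally, $Y$ is reversed in the passes of $F\cup\{j(Y)\}$. In each remaining pass it may undergo an arbitrary pass of its own, independently of the other blocks. Since $r-|F|-1\ge2w+d-1$, induction supplies its required internal order. ∎

**Proof of Theorem A(4).** Let $k$ be even. Identify the first $P=2^k$ points of ray $0$ with $\{0,1\}^k$, in lexicographic order. Let $\alpha_k$ complement all even-numbered digits. Then $P(\alpha_k)=2^k$ and $t=k+1$.

With $b=\lceil\frac12\log k\rceil$, the pattern of $\alpha_k$ is $(2^b,\lceil k/b\rceil)$-nested. Lemmas 3.2, 2.1 and 2.2 give $|\alpha_k|_n\lesssim Pk/\log k$.

Give a pair of tokens the sign $+$ if the two orders agree on it, and $-$ otherwise. The sign is determined by the parity of the first digit at which the tokens differ. Let $Y$ have finite height $h$, and let $x\in Y$. Call a digit *branching for $x$* if some token of $Y$ first differs from $x$ there.

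Suppose both $2j-1$ and $2j$ are branching for $x$, for $s$ values of $j$. These digits give a sequence $y_1,\dots,y_{2s},x$ in $Y$ in which $y_i$ has sign $(-1)^{i+1}$ with every later term. This sequence has height at least $2s$. Indeed, a decomposition into two or more blocks must have the sign of $y_1$. All terms after $y_1$ then lie in one block, and we continue inductively.

It follows that every $x\in Y$ has at most $k/2+h$ branching digits, so $|Y|\le2^{k/2+h}$. Therefore
$$h+\log_t(P/|Y|)\ge h+\frac{k/2-h}{\log t}\ge\frac{k}{2\log t}.$$
Thus $\Psi(\pi_{\alpha_k})\gtrsim Pk/\log k$. By part 2, both $|\alpha_k|_n$ and $\Psi(\pi_{\alpha_k})$ are $\asymp P\log P/\log\log P$.

For the second sequence, at least $(P-1)!$ permutations of the first $P$ points of ray $0$ move the last of these points. Counting words shows that one of them has length $\gtrsim P\log P$. Part 2 and the bound $\Psi\le P(1+\log_tP)$ then give both required estimates. ∎

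## 4. The structure of an embedding in $V$

The group $V$ acts on $\{0,1\}^{\mathbb N}$. Write $[u]$ for the *cone* of sequences with prefix $u$. An element of $V$ is given by a *table*: a bijection between the leaf sets of two finite binary trees, acting by prefix replacement. Its *support* is the set of points it moves.

If $h\in V$ acts on $[u]$ by $u\omega\mapsto uv\omega$ with $v$ nonempty, we call $uv^\infty$ an *attractor* of $h$, and $[u]$ a *basin*. An element has finitely many attractors, and its centraliser permutes them. We use three known facts.

* **(V1)** An element $f$ has a table with $O(|f|_V+1)$ entries [Bi]. The words in this table then have length $O(|f|_V+1)$.
* **(V2)** An element given by a table with $s\ge2$ entries has length $O(s\log s)$ [Bi]. If the table preserves the left-to-right order of leaves, the length is $O(s)$ [BCS].
* **(V3)** Every element has a positive power $h$ such that each point not fixed by $h$ converges, under iteration of $h$, to an attractor. This comes from Brin's revealing pairs; see [Br, §10] and [BS, §2.3]. Positive powers of $h$ have the same property.

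If $f$ has finite order, no entry of a table for $f$ replaces a word by a proper prefix or a proper extension of itself. So its support is a union of domain cones of that table.

Let $\mathcal A\le\mathcal H_n$ be the group of even finitary permutations of $R_n$. It is infinite, simple and $2$-transitive, and has trivial centraliser in $\mathcal H_n$.

**Proposition 4.1.** *Let $\varphi:\mathcal H_n\to V$ be an injective homomorphism. There are an integer $p\ge1$ and pairwise disjoint nonempty clopen sets $K_x$, for $x\in R_n$, with the following properties.*

(i) *$K_x\varphi(\sigma)=K_{x\sigma}$ for all $\sigma\in\mathcal H_n$.*

(ii) *For $a\in\mathcal A$, the support of $\varphi(a)$ is $\bigcup_{xa\ne x}K_x$.*

(iii) *If $a\in\mathcal A$ and $xa=xg_{ij}^p$, then $\varphi(a)$ and $\varphi(g_{ij}^p)$ agree on $K_x$.*

(iv) *Apart from finitely many points, $R_n$ is a finite union of progressions $x_s=(j,k+sp)$, $s\ge0$. For each progression there are finitely many triples of words $(u_e,v_e,z_e)$, with $v_e$ nonempty, such that*
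$$K_{x_s}=\bigsqcup_e[u_ev_e^sz_e].$$
*The points $u_ev_e^\infty$ lie in no $K_x$. If $a\in\mathcal A$ sends $x_s$ to $x_{s'}$, then $\varphi(a)$ replaces each prefix $u_ev_e^sz_e$ by $u_ev_e^{s'}z_e$.*

*Proof.* We suppress $\varphi$ from the notation. Choose $p$ so that every $h_{ij}=g_{ij}^p$ has the property in (V3). For $l\ne i,j$, the finitary alternating group of ray $l$ commutes with $h_{ij}$ and has no proper subgroup of finite index. Hence
$$\text{the finitary alternating group of ray $l$ fixes every attractor of }h_{ij}. \tag{5}$$

*Step 1. For each $\omega\in\{0,1\}^{\mathbb N}$ there is $\Delta\subset R_n$ with $|\Delta|\le4$ such that the $3$-cycles avoiding $\Delta$ either all fix $\omega$ or all move $\omega$.*

Let $E$ consist of the first $k$ points of every ray, and put $M=nk$. A $3$-cycle in $E$ has length $O(M)$ by Lemmas 2.1(c) and 2.2, since its two orders agree once three tokens are deleted. By (V1), the domain trees of all these $3$-cycles have a common refinement with $O(M^4)$ leaves. So the set
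$$T(\omega)=\{3\text{-cycles in }E\text{ that move }\omega\}$$
takes only $O(M^4)$ values as $\omega$ varies. The group $\operatorname{Alt}(E)$ permutes these values by conjugation. For large $M$, the stabiliser of $T(\omega)$ therefore has index less than $\binom M5$.

For large $M$, a subgroup of $\operatorname{Alt}(E)$ of index less than $\binom M5$ contains $\operatorname{Alt}(E\setminus\Delta)$ for some $\Delta$ with $|\Delta|\le4$ [DM, Theorem 5.2A]. The latter group is transitive on its own $3$-cycles. This proves the assertion for $3$-cycles in $E$. Now let $k\to\infty$ along a subsequence on which the same alternative holds and the indicator functions of the sets $\Delta$ converge pointwise.

*Step 2. The alternative "all move" never occurs.*

Let $W$ be the set of points where it occurs. This set is $\mathcal H_n$-invariant. It is also clopen: if we fix nine disjoint $3$-cycles, then $\omega\in W$ exactly when at least five of them move $\omega$.

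Suppose $W\neq\emptyset$. The kernel of the action on $W$ does not contain $\mathcal A$. It therefore meets $\mathcal A$ trivially, so it centralises $\mathcal A$ and is trivial. Thus $h_{01}$ moves a point of $W$, and by (V3) it has an attractor in $W$. This contradicts (5).

*Step 3. Construction of the sets $K_x$.*

By Steps 1 and 2, each $\omega$ is fixed by the finitary alternating group of $R_n\setminus\Delta$ for some finite $\Delta$. The finitary alternating groups of two cofinite sets generate that of their union. So there is a least such set $\Delta(\omega)$. It has at most four elements, and $\Delta(\omega\sigma)=\Delta(\omega)\sigma$. Put
$$K_x=\{\omega:x\in\Delta(\omega)\}.$$
Then (i) holds. The $K_x$ are nonempty because $\mathcal A$ acts nontrivially and is transitive on $R_n$.

If $x\in\Delta(\omega)$ and $y,z\notin\Delta(\omega)$, then $(x\,y\,z)$ moves $\omega$, by minimality of $\Delta(\omega)$. Fix nine $3$-cycles through $x$ that are otherwise disjoint. At least six of them move $\omega$ if $\omega\in K_x$, and at most four do otherwise. So $K_x$ is clopen.

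*Step 4. Disjointness and (ii).*

Let $h=h_{ij}$. If $h$ fixes $\omega$, then the finite set $\Delta(\omega)$ is $h$-invariant, so it misses rays $i$ and $j$. If $\omega$ is an attractor, (5) shows that $\Delta(\omega)$ also misses the other rays. Thus no $K_x$ contains an attractor of $h$.

Let $x$ lie on ray $j$. Then $K_x$ is compact and contains no fixed point of $h$. Basins are open and forward invariant. By (V3), for any choice of one basin at each attractor,
$$K_{xh^s}=K_xh^s\ \text{ lies in the union of these basins for all large }s. \tag{6}$$
Choosing the basins disjoint from $K_x$ gives $K_x\cap K_{xh^s}=\emptyset$. By $2$-transitivity, all the sets $K_x$ are pairwise disjoint. Property (ii) now follows from (i) and the definition of $\Delta(\omega)$. In particular, two elements of $\mathcal A$ that agree at $x$ agree on $K_x$.

*Step 5. Properties (iii) and (iv).*

Let $y$ lie on a ray other than $i,j$. The closed set $K_y$ is $h$-invariant and contains no attractor, so $h$ fixes it pointwise by (V3). Suppose $a\in\mathcal A$ and $xa=xh$. Choose $c\in\mathcal A$ with $yc=x$. The elements $ca$ and $h^{-1}ch$ of $\mathcal A$ agree at $y$, and hence on $K_y$. So $ca=ch$ on $K_y$, which is (iii).

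In each residue class modulo $p$ on ray $j$, use (6) to choose $x_0$ such that $K_{x_0}$ lies in a union of basins. Write $K_{x_0}=\bigsqcup_e[u_ez_e]$, where $h$ replaces the prefix $u_e$ by $u_ev_e$. Put $x_s=x_0h^s$. Applying $h^s$ gives the formula for $K_{x_s}$, and the points $u_ev_e^\infty$ are attractors. By repeated use of (iii), an element of $\mathcal A$ that sends $x_s$ to $x_{s'}$ agrees with $h^{s'-s}$ on $K_{x_s}$. This proves (iv). ∎

**Lemma 4.2.** *Let $\varphi$ be as above, let $\sigma\in\mathcal H_n$, and put $L=|\varphi(\sigma)|_V+1$. There is $\rho\in\mathcal H_n$ such that*
$$|\rho|_n\lesssim L,\qquad\sigma\rho\in\mathcal A,\qquad P(\sigma\rho)\lesssim L.$$

*Proof.* Let $\mu$ be the uniform measure on $\{0,1\}^{\mathbb N}$. By (V1), $\varphi(\sigma)$ multiplies measures by at least $2^{-CL}$, for a constant $C$. By (iv), $\mu(K_{x_s})\le2^{-s}$ along each progression.

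Suppose $\tau_j=\tau_j(\sigma)>0$. Fix $x_s$ far enough along a progression on ray $j$ that $x_s\sigma^{pq}=x_{s+q\tau_j}$ for all $q\ge0$. Then
$$2^{-CLpq}\mu(K_{x_s})\le2^{-s-q\tau_j}.$$
Letting $q\to\infty$ gives $\tau_j\le CpL$. Since $\sum_j\tau_j=0$, a word of length $O(L)$ cancels all the translations. Append a fixed transposition if necessary. This gives $\rho$ with $a=\sigma\rho\in\mathcal A$ and $|\varphi(a)|_V\lesssim L$.

The support of $\varphi(a)$ is a union of cones of depth $O(L)$. If $a$ moves a point $x_s$ of a progression, this support contains $[u_ev_e^sz_e]$ but not $u_ev_e^\infty$. Hence $s\le|u_ev_e^s|\lesssim L$. So $a$ moves only points at distance $O(L)$ along the rays, and $P(a)\lesssim L$. ∎

## 5. Distortion

We use the following standard embedding of $\mathcal H_m$ in $V$ (compare [Rö]). Let $c_0,\dots,c_{m-1}$ be the leaves of a binary tree, from left to right. Identify $(i,k)$ with the *standard cone* $[c_i1^{k-1}0]$. Then $\mathcal H_m$ permutes these cones by prefix replacement and fixes the points $c_i1^\infty$.

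### Proof of Theorem B

Only $|\sigma|_n\lesssim|\psi(\sigma)|_m$ needs proof. Let $\varphi$ be $\psi$ followed by the standard embedding, and apply Proposition 4.1.

By (ii), $K_x$ is the intersection of the supports of the images of two $3$-cycles that meet only in $x$. Elements of finite order in $\mathcal H_m$ are finitary, so $K_x$ is a finite union of standard cones. Fix $o\in R_n$ and a point $y\in R_m$ whose cone lies in $K_o$. Define
$$\theta:R_n\to R_m,\qquad\theta(oa)=y\psi(a)\quad(a\in\mathcal A).$$
This map is well defined by (ii). It is injective because the $K_x$ are disjoint, and it satisfies $\theta(xa)=\theta(x)\psi(a)$ for $a\in\mathcal A$.

By (iii), $\theta$ sends each progression in (iv) to an infinite forward orbit of an element $\psi(g_{ij}^p)$. Such an orbit eventually moves outwards along a single ray. Therefore $R_n$ has a finite partition into sets on each of which $\theta$ preserves order.

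Let $a\in\mathcal A$. Order $X_a$ in four ways:

* $A$ compares the points $x$, and $A'$ compares the points $\theta(x)$;
* $B$ compares the points $xa$, and $B'$ compares the points $\theta(xa)$.

Each of $(A,A')$ and $(B',B)$ splits into boundedly many subsets on which its two orders agree. By Lemma 2.1(c), both have $\ell_3\lesssim P(a)$. The pattern $(A',B')$ is isomorphic to $\pi(\psi(a),\theta(X_a))$. Proposition 2.3 and Lemma 2.2, applied with $m$ stacks, give
$$\ell_3(A',B')\le9\Lambda(A',B')\lesssim|\psi(a)|_m+P(a).$$
The triangle inequality and Lemma 2.2 now give $|a|_n\lesssim|\psi(a)|_m+P(a)$.

For $\sigma\ne1$, apply this to $a=\sigma\rho$ from Lemma 4.2. Since $L\lesssim|\psi(\sigma)|_m$, we obtain
$$|\sigma|_n\le|a|_n+|\rho|_n\lesssim|\psi(\sigma)|_m.\qquad∎$$

### Proof of Theorem C

Lemma 4.2 and (1) give the upper bound.

For the lower bound we permute long blocks. This is cheap in $V$, which is the phenomenon behind the cluster bound of [BF]. In $\mathcal H_n$, by Lemma 2.1(b), every position within a block has to be paid for separately.

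At most $n^{2\ell}$ orders can be reached from a given order with at most $\ell$ moves. So for every $M\ge2$ there is $\beta\in\operatorname{Sym}\{0,\dots,M-1\}$ whose pattern has $\ell_n\ge\log(M!)/(2\log n)$. Put $b=2\lceil\log M\rceil$ and $N=Mb$. Take a progression $(x_s)$ from Proposition 4.1(iv). Define $\sigma$ by
$$x_{qb+i}\,\sigma=x_{(q\beta)b+i}\qquad(0\le q<M,\ 1\le i\le b),$$
fixing all other points. This is a product of $b$ disjoint copies of $\beta$. Since $b$ is even, $\sigma\in\mathcal A$. By Lemmas 2.2 and 2.1(b), for large $M$,
$$|\sigma|_n\ge b\,\frac{\log M!}{2\log n}-4N\gtrsim N\log N. \tag{7}$$

We claim that $|\varphi(\sigma)|_V\lesssim N$. By (ii) and (iv), $\varphi(\sigma)$ is a product of boundedly many elements $f$, one for each of the fixed triples $(u,v,z)$. Each $f$ permutes the *marked* cones $[uv^sz]$, $1\le s\le N$, by prefix replacement, in the way that $\sigma$ permutes the $x_s$. It fixes everything else.

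The word $z$ is not a prefix of $v^\infty$. So the words $uv^sz$, for $s\ge0$, leave $uv^\infty$ at increasing depths and always on the same side. Their cones are therefore arranged monotonically. Let $T$ be the smallest binary tree having all marked cones as leaves. It has $O(N)$ leaves. Its first and last leaves are unmarked, because the cones with $s=0$ and $s=N+1$ lie on opposite sides of the marked ones. Split the last leaf once, and let $S+3$ be the resulting number of leaves.

We conjugate $f$ by three elements in turn, using the standard copy of $\mathcal H_3$ in $V$.

1. Take the order-preserving table from $T$ to the tree $T'$ with leaves
$$c_0,\qquad c_11^{k-1}0\ \ (1\le k\le S),\qquad c_11^S,\qquad c_2.$$
It has length $O(N)$ by (V2). The marked cones become $N$ of the first $S$ standard cones of ray $1$.

2. Permute these $S$ standard cones so that the marked cone with index $s$ goes to $(1,s)$, keeping the unmarked ones in order. This pattern is a union of two monotone patterns. By Lemma 2.1, the permutation has length $O(N)$ in $\mathcal H_3$, and hence in $V$.

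3. Take a tree with $M+2$ leaves. Attach the same $b$-leaf tree to each of its $M$ middle leaves, and a tree with $S+2-N$ leaves to its last leaf. Call the result $T''$. The order-preserving table from $T'$ to $T''$ has length $O(N)$.

The resulting conjugate of $f$ permutes the $M$ middle subtrees of $T''$ rigidly according to $\beta$, and fixes everything else. It has a table with $M+2$ entries, so its length is $O(M\log M)=O(N)$ by (V2). Hence $|f|_V\lesssim N$, which proves the claim.

Consecutive values of $N=2M\lceil\log M\rceil$ have bounded ratio. So the claim and (7) give the lower bound $r\log r$ for all large $r$. ∎
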